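# Gaussian rates for sparse quadratic forms under 2+ε moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van de Geer and Muro bounded an empirical quadratic form from below on an ℓ₁-ball of radius $M$, assuming weak isotropy of order $m>2$ and sub-exponential entries. Their error is $(M\sqrt{\log p/n})^{(m-2)/(m-1)}$. Under the same hypotheses we obtain the Gaussian rate $M\sqrt{\log(ep/M^2)/n}$ for every $m>2$. This rate is optimal. We also treat entries with finitely many moments, and find the exact worst-case order under isotropy alone. As a consequence we determine the sample complexity of basis pursuit under moment assumptions, and close the $\log\log$ gap left by Lecué and Mendelson for matrices with independent entries.

## 1. Introduction

Let $X\in\mathbb R^p$ be a random vector with $\Sigma=\mathbb EXX^T$. Let $\mathbf X$ have $n$ independent rows distributed as $X$, and put $\hat\Sigma=\mathbf X^T\mathbf X/n$. For $1\le M\le\sqrt p$ define

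$$\mathcal U=\{u:u^T\Sigma u\le1,\ \|u\|_1\le M\},\qquad \Delta=\sup_{u\in\mathcal U}u^T(\Sigma-\hat\Sigma)u\in[0,1],$$

and $D=M^2\log(ep/M^2)$. Thus $u^T\hat\Sigma u\ge1-\Delta$ whenever $u^T\Sigma u=1$ and $\|u\|_1\le M$.

We assume *weak isotropy of order $m>2$*, with a constant $\kappa\ge1$:

$$\mathbb P(|\langle X,u\rangle|>x)\le(\kappa/x)^m\qquad(x>0,\ u^T\Sigma u\le1).\tag{I}$$

### 1.1 Previous results

Write $x_n=M^2\log(2p)/n$.

* Under (I) and sub-exponential entries, van de Geer and Muro [1, Theorem 3.1] obtain the error $x_n^{(m-2)/(2m-2)}$.
* Without an ℓ₁-constraint, following [2, 3], Oliveira [4] obtains $\sqrt{p/n}$ under fourth moments. Yaskov [5] obtains $(p/n)^{1-2/m}$ for $2<m<4$, which is optimal under (I) alone. Tikhomirov's two-sided bound [6] has the same exponent, even for $\|X\|_2\le C\sqrt p$.
* Oliveira's transfer principle [4] carries such bounds to ℓ₁-balls; see [1, Section 5]. This route gives at best $x_n^{\min(1/2,\,1-2/m)}$, plus the largest deviation of a diagonal entry of $\hat\Sigma$.
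* For bounded entries, restricted isometry methods [7–10] give the exponent $1/2$ without (I), but with extra logarithms. For example, [10] gives $\Delta\le C\delta$ with high probability if $n\ge C\delta^{-2}M^2\log(ep)\log^2(M^2/\delta)$. For sampled flat orthogonal transforms at fixed distortion there is a recent improvement [11]. Without (I), some extra logarithm is necessary [12].
* Basis pursuit recovers all $s$-sparse vectors from $Cs\log(ep/s)$ rows under a small-ball condition and about $\log p$ well-behaved moments of the entries [13, 14]. In [15] this was reduced to $\log(ep/s)$ moments. Lecué and Mendelson [13] show that $c\log p/\log\log p$ sub-Gaussian moments do not suffice, even for independent entries.

### 1.2 New results

For $0<x\le1$, let $\psi_m(x)$ equal $x^{1-2/m}$, $\sqrt{x\log(e/x)}$ or $\sqrt x$ according as $m<4$, $m=4$ or $m>4$.

**Theorem 1 (Gaussian rate).** *Assume* (I) *for some $m>2$, and $\|X_j\|_{L_\rho}\le\kappa\rho$ for all $j$ and $\rho\ge2$. Then, with $C=C(m,\kappa)$,*

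$$\mathbb E\Delta\le C\sqrt{D/n}.$$

*For $0<t\le n$, with probability at least $1-e^{-t}$,*

$$\Delta\le C\Big(\sqrt{D/n}+\min\{M\sqrt{t/n},\ \psi_m(t/n)\}\Big).$$

These are the hypotheses of [1, Theorem 3.1], and the exponent $(m-2)/(m-1)$ there becomes $1$. Radii $M>\sqrt p$ are covered by appending zero coordinates. The reduction in [1, Theorem 4.1] gives the same improvement for compatibility constants and restricted eigenvalues.

The main novelty is the range $2<m\le4$, where fourth moments of linear forms are not uniformly bounded. For example, if $\Sigma=I$, taking $M=\sqrt p$ gives $\mathbb E(1-\lambda_{\min}(\hat\Sigma))_+\le C\sqrt{p/n}$. So sub-exponential entries, however dependent, remove the exponent $1-2/m$ of [5].

For heavier entries, let $m\le q\le r<\infty$ and $\alpha\ge0$, and assume

$$\mathbb P(|X_j|>x)\le(\kappa\rho^\alpha/x)^\rho\qquad(x>0,\ j\le p,\ q\le\rho\le r).\tag{T}$$

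The case $r=q$, $\alpha=0$ is a weak $q$-th moment condition. Put

$$A=r^\alpha p^{1/r},\qquad\gamma=\frac{m-2}{m-2+2m/q},\qquad\gamma'=\frac{m-2}{m-1+m/r}.$$

Note that $\gamma>1/2$ exactly when $1/m+1/q<1/2$. Let $D_*=D$ if $q=m$, and $D_*=M^2\log(ep)$ otherwise. Define

$$\mathcal G=\begin{cases}\sqrt{D/n},&\gamma>1/2,\\ \sqrt{D_*/n}\,\log(e+n/D_*),&\gamma=1/2,\\ (D_*/n)^\gamma,&\gamma<1/2,\end{cases}\qquad \mathcal S=\begin{cases}0,&A\le\kappa\log(ep),\\ (MA/n)^{\gamma'},&\text{otherwise.}\end{cases}$$

**Theorem 2 (general entries).** *Under* (I) *and* (T), $\mathbb E\Delta\le C(\mathcal G+\mathcal S)$. *For $0<t\le n$, with probability at least $1-e^{-t}$,*

$$\Delta\le C\big(\mathcal G+\mathcal S+\psi_m(t/n)\big).$$

*If $\gamma>1/2$, then $\psi_m(t/n)$ may be replaced by $M\sqrt{t/n}$. The constant depends only on $m,q,\alpha,\kappa$, and not on $r$.*

To deduce Theorem 1, take $\alpha=1$, $q=\max\{m,4m/(m-2)\}$ and $r=\max\{q,\log p\}$. Then $\gamma>1/2$ and $A\le eq\log(ep)$, so $\mathcal S=0$ after enlarging $\kappa$.

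**Theorem 3 (lower bounds).** *Let $2\le M\le\sqrt p$.*

(a) *If $X\sim N(0,I)$, then $\mathbb E\Delta\ge c\min\{1,\sqrt{D/n}\}$.*

(b) *Let $r=q$, $\alpha=0$, and*

$$\omega=\min\Big\{1,\ \max\big[(D/n)^\gamma,\ (Mp^{1/q}/n)^{\gamma'}\big]\Big\}.$$

*Suppose $M\ge2\omega^{-(q-m)/(q(m-2))}$. Then some $X$ satisfying* (I) *and* (T) *with $\kappa=\kappa(m,q)$ has $\mathbb E\Delta\ge c\omega$. If $q=m$, it has $\Sigma=I$.*

So Theorem 1 is optimal, and the threshold $1/m+1/q=1/2$ and the exponents in Theorem 2 (for $r=q$) cannot be improved. We do not claim optimality of the logarithms when $\gamma=1/2$ or $D_*\ne D$, or of the dependence on $t$.

If $\Sigma_{jj}\le1$ for all $j$, then (I) implies (T) with $q=r=m$ and $\alpha=0$. The condition on $M$ in (b) is then automatic. Hence, **with no further assumption on the entries**, for $m\neq4$, $\kappa\ge\kappa_0(m)$ and all $n$, $p$ and $2\le M\le\sqrt p$,

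$$\sup_X\mathbb E\Delta\asymp\min\Big\{1,\ \Big(\frac Dn\Big)^{\min(\frac12,\,1-\frac2m)}+\Big(\frac{Mp^{1/m}}n\Big)^{1-\frac2m}\Big\}.$$

Say that $\mathbf X$ has property $\mathrm{ER}(s)$ if every $s$-sparse $v$ is the unique minimizer of $\|z\|_1$ subject to $\mathbf Xz=\mathbf Xv$.

**Theorem 4 (basis pursuit).** *Consider laws with $\Sigma=I$ satisfying* (I) *and* (T) *with $q=m$. For $2\le s\le p/4$ put*

$$A_*=\min_{m\le\rho\le r}\rho^\alpha p^{1/\rho},\qquad N_*=s\log(ep/s)+\sqrt s\,A_*.$$

(a) *If $n\ge CN_*$, then $\mathrm{ER}(s)$ holds with probability at least $1-e^{-cn}$.*

(b) *There is such a law, with $\kappa=\kappa(m)$, for which $\mathrm{ER}(s)$ fails with probability at least $1/2$ whenever $n\le cN_*$.*

*The constants depend only on $m,\alpha,\kappa$.*

With $m$ moments, the sample complexity is therefore $s\log(ep/s)+\sqrt s\,p^{1/m}$.

For sub-Gaussian moment growth, take $\alpha=1/2$ and $r=\vartheta\log p/\log\log p$. For large $p$ we have $A_*=\sqrt r(\log p)^{1/\vartheta}$. If $\vartheta=2$, then $N_*\le Cs\log(ep/s)$ for all $s$. If $\vartheta<2$, this fails for $s=2$. Thus **$2\log p/\log\log p$ sub-Gaussian moments suffice, and the constant 2 is sharp in this class**. For independent centered entries of variance one, (I) with $m=3$ follows from the Marcinkiewicz–Zygmund inequality. This closes the gap between Theorems A and C of [13] for such matrices. For dependent entries we assume (I), which is stronger than the small-ball condition of [13].

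### 1.3 Method

As in [1], we truncate the square and finish with Bousquet's inequality. As in [4], we average over Maurey's random sparse approximations of $u$. As in [8, 9], we use approximations at many resolutions.

The new step is to couple these approximations into a reverse martingale and expand a smooth, level-dependent truncation along it. The first-order terms cancel, which makes the fine levels summable. Large values of $\langle X,u\rangle$ are handled by coarse approximations, which have small entropy, and isotropy makes those levels summable.

The spiky examples in Sections 6 and 7 develop the construction in [13].

## 2. Preliminaries

In the upper bounds, $c$ and $C$ depend only on $m,q,\alpha,\kappa$. We write $P$ for expectation over $X$ and $P_n$ for the sample average.

### 2.1 Two maximal inequalities

For random variables $S_j$ and $\lambda>0$, Jensen's inequality gives

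$$\mathbb E\max_jS_j\le\lambda^{-1}\log\sum_j\mathbb Ee^{\lambda S_j}.\tag{1}$$

Let $(G_j)$ be at most $e^H$ functions with $|G_j|\le a$. If they are nonnegative, take $S_j=nP_nG_j$ and $\lambda=1/a$, and use $e^x-1\le2x$ on $[0,1]$. This gives

$$\mathbb E\max_jP_nG_j\le2\max_jPG_j+aH/n.\tag{2}$$

In general, $e^x\le1+x+x^2$ on $[-1,1]$ and (1) give

$$\mathbb E\max_j\big[(P-P_n)G_j-\lambda PG_j^2\big]\le H/(\lambda n)\qquad(0<\lambda\le1/a).$$

Let $\pi$ range over probability vectors with $\sum_j\pi_jPG_j^2\le\nu$. Averaging over $\pi$ and choosing $\lambda=\min\{1/a,\sqrt{H/(n\nu)}\}$ yields

$$\mathbb E\sup_\pi\sum_j\pi_j(P-P_n)G_j\le2\sqrt{\nu H/n}+aH/n.\tag{3}$$

### 2.2 Parameters

Fix $\epsilon\in(0,1]$, to be chosen in Section 5. Put

$$b=\epsilon^{-1/q},\qquad K=\min\{\epsilon^{-1/m},Mb\},\qquad\omega=K^2\epsilon,\qquad k=n\epsilon,$$

$$d=\lceil(Mb/K)^2\rceil,\qquad T=Kk/M,\qquad\Lambda=\log(ep).$$

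Here $b$ and $K$ are the sizes that entries and linear forms can reach with probability $\epsilon$, and $\omega$ is the target error. Since $b\le K\le Mb$, we have $1\le d\le p$, $d\le2(Mb/K)^2$ and $T\ge bk/\sqrt d$.

Until Section 5 we assume

$$k\ge d\log(ep/d),\tag{A1}$$

$$A\epsilon^{-1/r}\le2\kappa T.\tag{A2}$$

Since $\Lambda\le\log(ed)\log(ep/d)$, condition (A1) implies

$$k\ge d,\qquad k/\Lambda\ge d/\log(ed)\ge1.\tag{4}$$

### 2.3 Tails and truncation

For $\|u\|_1\le M$, convexity and (T) give

$$\mathbb E(|\langle X,u\rangle|/M-y)_+\le\max_j\mathbb E(|X_j|-y)_+\le Cy^{1-q}.$$

By Markov's inequality and (I), every $u\in\mathcal U$ therefore satisfies

$$\mathbb P(|\langle X,u\rangle|>x)\le C\Phi(x),\qquad\Phi(x):=\min\{x^{-m},(M/x)^q\}.\tag{5}$$

Note that $\Phi(K)=\epsilon$, that $x^m\Phi(x)$ is nonincreasing, and that $x^q\Phi(x)$ is nondecreasing.

For $R\ge0$ let

$$f_R(z)=\begin{cases}z^2,&|z|\le R,\\ 2R^2-(2R-|z|)^2,&R\le|z|\le2R,\\ 2R^2,&|z|\ge2R.\end{cases}$$

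Then $0\le f_R(z)\le\min(z^2,2R^2)$, $|f_R'|\le2R$, and $f_R'$ is 2-Lipschitz. By (5), $\mathbb E\langle X,u\rangle^21\{|\langle X,u\rangle|>K\}\le C\omega$. Hence

$$\Delta\le C\omega+Z,\qquad Z:=\sup_{u\in\mathcal U}(P-P_n)f_K(\langle X,u\rangle).\tag{6}$$

## 3. Removing large entries

Put $B=b(Mb/K)^{1/(q-1)}$ and $Y_j=X_j1\{|X_j|\le B\}$. By (T), (4) and $q>2$,

$$\mathbb E|X_j-Y_j|\le CB^{1-q}=CK\epsilon/M,\qquad B^2\le b^2d^{1/(q-1)}\le Cb^2k/\Lambda.\tag{7}$$

So $\mathbb E|\langle X-Y,u\rangle|\le CK\epsilon$ on $\mathcal U$. For $x\le K$ we have $K\epsilon/x\le\Phi(x)$, and therefore

$$\mathbb P(|\langle Y,u\rangle|>x)\le C\Phi(x)\qquad(0<x\le K,\ u\in\mathcal U).\tag{8}$$

**Lemma 5.** *Let $Z_Y=\sup_{u\in\mathcal U}(P-P_n)f_K(\langle Y,u\rangle)$. Then $\mathbb EZ\le\mathbb EZ_Y+C\omega$.*

*Proof.* **Step 1: a quantile bound.** For $x\ge0$ let $a(x)=\min_{q\le\rho\le r}\rho^\alpha e^{x/\rho}$. By (T), $\mathbb P(|X_j|>\kappa a(x))\le e^{-x}$. Put $x_0=\log(n/\Lambda)\ge0$ and $\eta=1-2/q$. We claim that

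$$a(x_0+\eta y)\le CTy/\Lambda\qquad(1\le y\le\Lambda).\tag{9}$$

The minimizing exponent is $\rho(x)=\min\{r,\max(q,x/\alpha)\}$, read as $r$ if $\alpha=0$. We have $(\log a)'=1/\rho(x)$, and $x/\rho(x)$ is nondecreasing. Thus

$$y\frac{d}{dy}\log\frac{a(x_0+\eta y)}y=\frac{\eta y}{x_0+\eta y}\cdot\frac{x_0+\eta y}{\rho(x_0+\eta y)}-1$$

is nondecreasing in $y$. So $a(x_0+\eta y)/y$ attains its maximum at an endpoint of $[1,\Lambda]$.

At $y=1$, (4) and $q>2$ give $(k/\Lambda)^{1-1/q}\ge c\sqrt d$. Taking $\rho=q$,

$$a(x_0+\eta)\le Cb(k/\Lambda)^{1/q}\le\frac{Cbk}{\Lambda\sqrt d}\le\frac{CT}\Lambda.$$

At $y=\Lambda$, the identity $p^\eta=(p/k)^\eta(k^{q/2-1})^{1-\eta}$ gives

$$e^{x_0+\eta\Lambda}\le enp^\eta\le e\max\{p/\epsilon,\ (b\sqrt k)^q\}.$$

If the first term is the larger, take $\rho=r$ and use (A2). Otherwise take $\rho=q$ and use $b\sqrt k\le bk/\sqrt d\le T$. In both cases $a(x_0+\eta\Lambda)\le CT$. This proves (9).

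Consequently, for $\tau=C_1T/\Lambda$ with $C_1$ large enough,

$$n\mathbb P(|X_j|>\tau y)\le\Lambda e^{-\eta y}\quad(1\le y\le\Lambda),\qquad\mathbb P(\|X\|_\infty>\tau\Lambda)\le\epsilon.\tag{10}$$

The second bound uses (T) with $\rho=r$, (A2) and a union bound.

**Step 2: column sums.** Let $U_j=|X_j|1\{B<|X_j|\le\tau\Lambda\}$ and $\lambda=\eta/(2\tau)$. By (7), $n\mathbb EU_j\le CT$. Hence, by (10),

$$n\mathbb E(e^{\lambda U_j}-1)\le2\lambda n\mathbb EU_j+\sum_{1\le i\le\Lambda}e^{\eta(i+1)/2}\Lambda e^{-\eta i}\le C\Lambda.$$

Now (1) gives $\mathbb E\max_jP_nU_j\le C\Lambda/(\lambda n)\le CT/n$.

Finally, for $u\in\mathcal U$,

$$|f_K(\langle X,u\rangle)-f_K(\langle Y,u\rangle)|\le2K^21\{\|X\|_\infty>\tau\Lambda\}+2K\sum_j|u_j|U_j.$$

Apply $P+P_n$, take the supremum over $u$, and take expectations. The result is at most $CK^2\epsilon+CKMT/n\le C\omega$. ∎

## 4. Second-order chaining

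### 4.1 Scales

For $\ell\ge0$ put

$$d_\ell=2^\ell d,\qquad\sigma_\ell=2^{-\ell/2}K/b,\qquad b_\ell=2^{-\ell/q}b.$$

Then $M^2/d_\ell\le\sigma_\ell^2\le2M^2/d_\ell$.

Set $\zeta_0=b$. For $\ell\ge1$, set $\zeta_\ell=0$ if $q=m$. If $q>m$, set $\zeta_\ell=\sigma_\ell^\mu$, where $\mu=m/(q-m)$; in this case $\sigma_0\le b^{1/\mu}$ and $\mu\ge2/q$. So $\zeta_\ell\le b_\ell$ in both cases.

The thresholds $R_\ell=\sigma_\ell\zeta_\ell$ decrease from $R_0=K$ to $0$, and

$$\Phi(x)\le(\sigma_\ell/x)^q\qquad(0<x\le R_\ell).\tag{11}$$

For $\ell=0$ this holds because $x^q\Phi(x)\le K^q\epsilon=\sigma_0^q$. For $\ell\ge1$ it is vacuous if $q=m$, and otherwise follows from $x^{q-m}\le R_\ell^{q-m}=\sigma_\ell^q$.

**Proposition 6.** *We have $\mathbb EZ_Y\le C(\omega+\mathcal V)$, where*

$$\mathcal V=\sum_{\ell\ge0}\sigma_\ell\sqrt{\frac{J_\ell M^2\log(e+p\sigma_\ell^2/M^2)}n},\qquad J_\ell=\int_0^{2b}\frac{y^3\,dy}{\max(1,y,\zeta_{\ell+1})^q}.$$

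The rest of this section proves the proposition.

### 4.2 Random approximations

Fix $u\in\mathcal U$ and put $w_j=|u_j|/M$. Let $V_1,V_2,\dots$ be i.i.d. vectors, independent of the data, equal to $M\operatorname{sgn}(u_j)e_j$ with probability $w_j$ and to $0$ with the remaining probability. Write $\mathbb E'$ for expectation over them, and put

$$\theta_\ell=d_\ell^{-1}\sum_{i\le d_\ell}V_i.$$

Then $\theta_\ell\to u$ almost surely. By exchangeability, $\mathbb E'[\theta_\ell\mid\theta_{\ell+1}]=\theta_{\ell+1}$.

The vector $\theta_\ell$ lies in a set of at most $\binom{2p+d_\ell}{d_\ell}$ points that does not depend on $u$. So the pair $(\theta_\ell,\theta_{\ell+1})$ lies in a fixed set of at most $e^{H_\ell}$ points, where

$$H_\ell=Cd_\ell\log(e+p/d_\ell)\le C2^\ell k.\tag{12}$$

The inequality uses (A1).

Let $\xi$ be either $\theta_\ell-u$ or $\theta_\ell-\theta_{\ell+1}$. For $x\in\mathbb R^p$ and $\rho\ge2$, the Marcinkiewicz–Zygmund inequality gives

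$$\mathbb E'|\langle x,\xi\rangle|^\rho\le C_\rho\sigma_\ell^\rho\sum_jw_j|x_j|^\rho.$$

Given $y>0$, split $x=x'+x''$, where $x'$ keeps the coordinates of modulus at most $y$. Then

$$(\langle x,\xi\rangle^2-\sigma_\ell^2y^2)_+\le2\langle x'',\xi\rangle^2+C|\langle x',\xi\rangle|^{q+1}/(\sigma_\ell y)^{q-1}.$$

Using $\rho=2$ and $\rho=q+1$, we obtain

$$\mathbb E'(\langle x,\xi\rangle^2-\sigma_\ell^2y^2)_+\le C\sigma_\ell^2\sum_jw_jh_y(x_j),\qquad h_y(z):=\min\{z^2,|z|^{q+1}/y^{q-1}\}.\tag{13}$$

By (T), $Ph_y(Y_j)\le Cy^{2-q}$ for all $y>0$. Markov's inequality, under the joint law of $X$ and $(V_i)$, now gives

$$\mathbb P(|\langle Y,\xi\rangle|>\sigma_\ell y)\le Cy^{-q}.\tag{14}$$

Write $z_\ell=\langle Y,\theta_\ell\rangle$ and $\delta_\ell=z_\ell-z_{\ell+1}$. By (8), (11) and (14),

$$\mathbb P(|z_\ell|>x)\le C(\sigma_\ell/x)^q\qquad(0<x\le R_\ell).\tag{15}$$

### 4.3 The expansion

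Let $g_\ell=f_K-f_{R_\ell}$. This function vanishes on $[-R_\ell,R_\ell]$, and its derivative is 4-Lipschitz. Also $g_0=0$, and $g_\ell\to f_K$ uniformly. Define

$$F_\ell=g_{\ell+1}(z_{\ell+1})+g_{\ell+1}'(z_{\ell+1})\,\delta_\ell-g_\ell(z_\ell).$$

The middle term has $\mathbb E'$-mean zero, by the martingale property. Telescoping and bounded convergence give, for every value of $Y$,

$$f_K(\langle Y,u\rangle)=\sum_{\ell\ge0}\mathbb E'F_\ell,\tag{16}$$

with uniformly bounded partial sums. As a function of $Y$, $F_\ell$ is determined by $(\theta_\ell,\theta_{\ell+1})$. The vector $u$ enters only through the law of this pair.

By Taylor's formula, $F_\ell$ differs from $g_{\ell+1}(z_\ell)-g_\ell(z_\ell)=(f_{R_\ell}-f_{R_{\ell+1}})(z_\ell)$ by at most $2\delta_\ell^2$. Thus

$$|F_\ell|\le2\min(z_\ell^2,R_\ell^2)+2\delta_\ell^2.\tag{17}$$

Moreover, $F_\ell=0$ if both $|z_\ell|$ and $|z_{\ell+1}|$ are at most $R_{\ell+1}$. Combining these two facts with (14) and (15),

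$$\mathbb P(|F_\ell|>\sigma_\ell^2y^2)\le C\max(1,y,\zeta_{\ell+1})^{-q}.\tag{18}$$

### 4.4 One level

Let $\tilde F_\ell$ be $F_\ell$ clipped to the interval $[-4\sigma_\ell^2b_\ell^2,\,4\sigma_\ell^2b_\ell^2]$. Integrating (18) gives $\mathbb E'P\tilde F_\ell^2\le C\sigma_\ell^4J_\ell$, uniformly in $u$. Apply (3), with $\pi$ the law of $(\theta_\ell,\theta_{\ell+1})$:

$$\mathbb E\sup_u(P-P_n)\mathbb E'\tilde F_\ell\le C\sigma_\ell^2\sqrt{J_\ell H_\ell/n}+C\sigma_\ell^2b_\ell^2H_\ell/n.$$

The first term is at most a constant times the $\ell$-th term of $\mathcal V$. By (12), the second is at most $C\omega2^{-2\ell/q}$.

It remains to bound the part removed by clipping. Since $R_\ell\le\sigma_\ell b_\ell$, (17) gives $|F_\ell-\tilde F_\ell|\le2(\delta_\ell^2-\sigma_\ell^2b_\ell^2)_+$. Apply (13), and then (2) with $0\le h_{b_\ell}(Y_j)\le B^2$:

$$\mathbb E\sup_u(P+P_n)\mathbb E'|F_\ell-\tilde F_\ell|\le C\sigma_\ell^2\big(b_\ell^{2-q}+B^2\Lambda/n\big)\le C\omega\big(2^{-2\ell/q}+2^{-\ell}\big).$$

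The last step uses (7). Summing over $\ell$ in (16) proves Proposition 6. ∎

## 5. Proof of Theorem 2

Let $\mathcal T=0$ for the expectation bound. For the probability bounds, let $\mathcal T=\psi_m(t/n)$ or, when $\gamma>1/2$, alternatively $\mathcal T=M\sqrt{t/n}$. Put

$$\omega=C_0\mathcal G+\mathcal S+\mathcal T$$

with a large constant $C_0$. Since $\Delta\le1$, we may assume $\omega\le1$.

The function $\epsilon\mapsto K^2\epsilon=\min\{\epsilon^{1-2/m},M^2\epsilon^{1-2/q}\}$ increases continuously from $0$ to $1$. Choose $\epsilon$ so that $K^2\epsilon=\omega$. Then

$$\epsilon\ge\omega^{m/(m-2)},\qquad K\le\omega^{-1/(m-2)},\qquad\omega/b^2\ge\omega^{1/\gamma},\qquad\omega\epsilon^{1/r}/K\ge\omega^{1/\gamma'}.\tag{19}$$

**Condition (A1).** We have $k/d\ge n\omega/(2M^2b^2)$. So it suffices that

$$n\omega^{1/\gamma}\ge2M^2\log(ep/d).$$

If $\gamma\le1/2$, this follows from $M^2\log(ep/d)\le D_*$ and $\omega\ge C_0(D_*/n)^\gamma$. If $\gamma>1/2$, then $d\ge M^2/K^2$ and (19) give

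$$M^2\log(ep/d)\le D(1+2\log K)\le CD\omega^{1/\gamma-2}.$$

So $\omega^2\ge C_0^2D/n$ suffices.

**Condition (A2).** If $\mathcal S\ne0$, then (19) gives $T\epsilon^{1/r}\ge n\omega^{1/\gamma'}/M\ge A$. Otherwise $A\le\kappa\Lambda$. By (4), $T\ge b\Lambda\sqrt d/\log(ed)\ge b\Lambda/2$, and so $A\epsilon^{-1/r}\le\kappa\Lambda b\le2\kappa T$.

**The sum $\mathcal V$.** We show that $\mathcal V\le C\omega$.

If $q=m$, then $\sigma_\ell=2^{-\ell/2}$. Also $J_\ell$ is at most $C$, $C\log(eb)$ or $Cb^{4-m}$, according as $m>4$, $m=4$ or $m<4$.

If $q>m$, then $\zeta_{\ell+1}=c\sigma_\ell^\mu$, and $\mu(q-4)-2$ has the same sign as $\gamma-1/2$. There are two cases.

* Suppose $\gamma\ge1/2$. Then $q>4$, and
$$\sigma_\ell\sqrt{J_\ell}\le C\sigma_\ell\max(1,\sigma_\ell)^{-\mu(q-4)/2}.$$
For $\gamma>1/2$, this decays geometrically on both sides of $\sigma_\ell=1$. The decay absorbs the extra factor in $M^2\log(e+p\sigma_\ell^2/M^2)\le CD\log(e+\sigma_\ell^2)$. For $\gamma=1/2$, there are at most $C\log(eK)$ bounded terms, followed by a geometric tail.

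* Suppose $\gamma<1/2$. Fix $\beta$ with $\max(0,q-4)<\beta<2/\mu$, and note that $\beta<q$. Then
$$J_\ell\le\zeta_{\ell+1}^{-\beta}\int_0^{2b}y^{3+\beta-q}dy\le C\sigma_\ell^{-\mu\beta}b^{4+\beta-q}.$$
Since $\sigma_0\le b^{1/\mu}$,
$$\sum_\ell\sigma_\ell\sqrt{J_\ell}\le C\sigma_0^{1-\mu\beta/2}b^{(4+\beta-q)/2}\le C\epsilon^{1/2-1/m-1/q}.$$

We always have $M^2\log(e+p\sigma_\ell^2/M^2)\le CD_*$. So, for all $q\ge m$,

$$\mathcal V\le C\begin{cases}\sqrt{D/n},&\gamma>1/2,\\ \sqrt{D_*/n}\,\log(eK),&\gamma=1/2,\\ \sqrt{D_*/n}\;\epsilon^{1/2-1/m-1/q},&\gamma<1/2.\end{cases}$$

In the second case, $\log(eK)\le C\log(e+n/D_*)$ by (19). In the third, $\sqrt{D_*/n}\le\omega^{1/(2\gamma)}$ and $\epsilon^{1/2-1/m-1/q}\le\omega^{1-1/(2\gamma)}$. Hence $\mathcal V\le C\omega$ in all cases.

Lemma 5 and Proposition 6 now give $\mathbb EZ\le C\omega$. With (6), this proves the expectation bound.

**Concentration.** We first check that $\epsilon\ge t/n$. If $\mathcal T=\psi_m(t/n)$, this follows from (19), because $\psi_m(x)\ge x^{1-2/m}$. If $\gamma>1/2$ and $\mathcal T=M\sqrt{t/n}$, it follows from $\omega\le M\epsilon^{1-1/m-1/q}\le M\sqrt\epsilon$. Thus $K^2t/n\le\omega$ and $K\le(n/t)^{1/m}$.

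Apply Bousquet's inequality [16] to the functions $f_K(\langle X,u\rangle)\in[0,2K^2]$. With probability at least $1-e^{-t}$,

$$Z\le2\mathbb EZ+\sqrt{2vt/n}+3K^2t/n,$$

where

$$v=\sup_{u\in\mathcal U}Pf_K(\langle X,u\rangle)^2\le C\int_0^{2K}x^3\min\{1,\Phi(x)\}\,dx.$$

The bound $\Phi(x)\le x^{-m}$ gives $\sqrt{vt/n}\le C\psi_m(t/n)$. If $\gamma>1/2$, use also the weighted geometric mean $\Phi(x)\le M^2x^{-2-m(1-2/q)}$. Here $m(1-2/q)>2$, so $v\le CM^2$. In either case $\sqrt{vt/n}\le C\mathcal T$, and (6) completes the proof. ∎

## 6. Proof of Theorem 3

For part (b), put

$$\epsilon=\omega^{m/(m-2)},\quad K=\epsilon^{-1/m},\quad b=\epsilon^{-1/q},\quad\sigma=K/b,\quad k=n\epsilon,\quad M_0=M/\sigma.$$

Then $K^2\epsilon=\omega$, and the hypothesis says that $M_0\ge2$. Let $H=M_0^2\log(ep/M_0^2)$.

We will construct $X^0$ with $\mathbb EX^0X^{0T}=I$ and

$$\|\langle X^0,u\rangle\|_{L_m}\le C\|u\|_2,\qquad\|X_j^0\|_{L_q}\le C\sigma.\tag{20}$$

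Then $X=X^0/\sigma$ satisfies (I) and (T). Its value of $\Delta$ at radius $M$ equals that of $X^0$ at radius $M_0$, so we work with $X^0$.

The inequality $\omega\le(D/n)^\gamma$ is equivalent to $k\le D/\sigma^2$, and $\omega\le(Mp^{1/q}/n)^{\gamma'}$ is equivalent to $k\le M_0p^{1/q}$. At least one of these holds, and $D/\sigma^2\le H$. Also $k=n$ if $\omega=1$, and $k\ge D/\sigma^2$ otherwise. Therefore

$$1\le k\le\max\{H,\ M_0p^{1/q}\}.$$

**First construction.** Let $X^0=\zeta G$, where $G\sim N(0,I_p)$ and $\zeta^2=(1+K^2\chi)/(1+\omega)$, with $\chi$ an independent Bernoulli($\epsilon$) variable. Then $\mathbb E\zeta^2=1$, $\zeta^2\le2K^2$, and (20) holds.

Let $\mathbf G=(G_{ij})$ be the Gaussian matrix of the sample. Put $z=(\zeta_i^2G_{i1})_{i\le n}$ and $\bar z=z/\|z\|_2$. The vector $g=(\sum_i\bar z_iG_{ij})_{j\ge2}$ is standard Gaussian and independent of $(\zeta_i,G_{i1})_{i\le n}$.

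Let $w$ maximize $h=\langle g,w\rangle$ among unit vectors supported on $\lfloor M_0^2\rfloor-1$ of the coordinates $2,\dots,p$. The standard estimates for Gaussian order statistics give $\mathbb Eh\ge c\sqrt H$ and $\mathbb Eh^2\le CH$.

For $0<\tau\le1/2$, the unit vector $u=\sqrt{1-\tau^2}\,e_1-\tau w$ has $\|u\|_1\le M_0$. Given $g$ and $(\zeta_i,G_{i1})_i$, the vector $\mathbf Gw$ has law $N(h\bar z,\,I-\bar z\bar z^T)$. Expanding the square gives

$$n\,\mathbb E(1-u^T\hat\Sigma u)\ge2\tau\sqrt{1-\tau^2}\;\mathbb E\|z\|_2\,\mathbb Eh-2\tau^2K^2\,\mathbb Eh^2.$$

The sum $\sum_i\chi_iG_{i1}^2$ has mean $k$ and second moment at most $4k^2$. So the Paley–Zygmund inequality gives $\mathbb E\|z\|_2\ge cK^2\sqrt k$. Taking $\tau=c'\min\{1,\sqrt{k/H}\}$ with $c'$ small yields

$$\mathbb E\Delta\ge c\,\omega\min\{1,\sqrt{H/k}\}.$$

This proves (b) when $k\le H$. The same computation with $\epsilon=\omega=K=\zeta=1$ and $M_0=M$ proves (a).

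**Second construction.** Now suppose $H<k\le M_0p^{1/q}$. Since $k\ge M_0^2\ge4$, we have $k\le k^2/M_0^2\le p^{2/q}$.

With probability $\epsilon/4$, call the row *special* and set

$$X^0=K(\xi e_1+\xi'p^{1/q}e_J).$$

Here $\xi,\xi'$ are random signs, $J$ is uniform on $\{2,\dots,p\}$, and all are independent. Special rows contribute a diagonal matrix with entries at most $1/2$ to the covariance.

Otherwise let $X^0$ be centered Gaussian, with the diagonal covariance $\Gamma$ that makes $\mathbb EX^0X^{0T}=I$. Then $\Gamma_{jj}\le1+\epsilon/3$. Condition (20) holds: special rows contribute at most $C(|u_1|^m+p^{m/q-1}\|u\|_m^m)$ to $\mathbb E|\langle X^0,u\rangle|^m$, and at most $\sigma^q$ to $\mathbb E|X_j^0|^q$.

Call a special row *isolated* if no other special row has the same $J$. The number of isolated rows has mean

$$\frac k4\Big(1-\frac\epsilon{4(p-1)}\Big)^{n-1}\ge\frac k8$$

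and second moment at most $k^2$. Select as many isolated rows as possible, up to $\lfloor k/2\rfloor$. By Paley–Zygmund, the number $N$ selected satisfies $\mathbb EN\ge ck$.

Put $w_{J_i}=-\xi_i\xi_i'p^{-1/q}$ for each selected row $i$, and $w_j=0$ elsewhere. The vector $v=e_1+w$ is orthogonal to every selected row. It satisfies

$$\|v\|_1\le1+M_0/2\le M_0,\qquad\|w\|_2^2\le N/k\le1/2.$$

Condition on the positions and values of the special rows. The conditional mean of $\hat\Sigma_{11}-v^T\hat\Sigma v$ is then at least $K^2N/n-(1+\epsilon/3)\|w\|_2^2$. Since $\mathbb E\hat\Sigma_{11}=1$,

$$\mathbb E\big(\|v\|_2^2-v^T\hat\Sigma v\big)\ge\mathbb E\Big(\frac{K^2N}n-\frac{\epsilon N}{3k}\Big)\ge\frac{2K^2}{3n}\,\mathbb EN\ge c\omega.$$

The vector $v/\sqrt2$ is admissible in the definition of $\Delta$. This completes the proof. ∎

## 7. Proof of Theorem 4

**(a)** Replace $r$ by the minimizer defining $A_*$. Apply Theorem 2 with $M=2\sqrt s$ and $t=cn$. For $c$ small and $C$ large, $\Delta\le1/2$ with probability at least $1-e^{-cn}$.

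If $|S|\le s$ and $\|u_{S^c}\|_1\le\|u_S\|_1$, then $\|u\|_1\le M\|u\|_2$. So, on this event, no such nonzero $u$ lies in $\ker\mathbf X$. This is the null space property, which implies $\mathrm{ER}(s)$.

**(b)** Let $X_j=\xi_j(1+A_*1\{J=j\})$, with independent random signs $\xi_j$ and an independent $J$ uniform on $\{1,\dots,p\}$. For $m\le\rho\le r$,

$$\|X_j\|_{L_\rho}\le1+A_*p^{-1/\rho}\le2\rho^\alpha.$$

Khintchine's inequality gives

$$\|\langle X,u\rangle\|_{L_m}\le C_m\|u\|_2+A_*p^{-1/m}\|u\|_m.$$

Here $A_*p^{-1/m}\le m^\alpha$. We may replace $A_*$ by $A_*/m^\alpha$ from now on, since this changes only the constant $c$. Then (I) and (T) hold with $\kappa=\kappa(m)$, and $A_*^2\le p$. The covariance is a multiple of $I$ with factor at least 1. Normalizing it preserves these bounds and does not affect recovery.

For any matrix, $\mathrm{ER}(s)$ forces $n\ge s$. Also, recovery of all $2s'$-sparse vectors by basis pursuit forces $n\ge c\,s'\log(p/(4s'))$ [17, Theorem 10.11]. Since $s\ge2$, these give $n\ge cs\log(ep/s)$. It therefore remains to treat

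$$s\le n\le c_1\sqrt s\,A_*$$

for a small constant $c_1$. In this range $\sqrt n\le c_1A_*$ and $n^2/p\le c_1^2s$.

Let $S=\{1,\dots,s\}$. Call row $i$ *bad* if $J_i\in S$ or if $J_i=J_{i'}$ for some $i'\neq i$, and *good* otherwise. The expected number of bad rows is at most $2n^2/p\le s/8$. So with probability at least $3/4$ there are at most $s/2$ bad rows.

Let $Q=\{J_i:i\text{ is good}\}$. The signs are independent of the $J_i$, and $|S\cup Q|\le2n$. So, with probability at least $3/4$, the sign matrix $(\xi_{ij})$ restricted to the columns $S\cup Q$ has operator norm at most $C_2\sqrt n$. Assume that both events occur.

The vectors of $\ker\mathbf X$ supported on $S\cup Q$ form a space of dimension at least $s+|Q|-n\ge s/2$. For such a vector $u$, each good row gives $A_*|u_{J_i}|=|\sum_j\xi_{ij}u_j|$. Hence $A_*\|u_Q\|_2\le C_2\sqrt n\|u\|_2$. For $c_1$ small this implies

$$\|u_Q\|_2\le2C_2\sqrt n\,\|u_S\|_2/A_*.$$

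In particular $u\mapsto u_S$ is injective, and its image $W$ has dimension at least $s/2$. An extreme point of $W\cap[-1,1]^S$ has at least $s/2$ coordinates equal to $\pm1$. For the corresponding kernel vector,

$$\|u_Q\|_1\le2C_2n\sqrt s/A_*\le2C_2c_1s<s/2\le\|u_S\|_1.$$

Since $\mathbf Xu_S=\mathbf X(-u_Q)$, basis pursuit does not recover the $s$-sparse vector $u_S$. ∎
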